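\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\KAT{\ensuremath{\mathsf{KAT}}}
\newcommand\RKAT{\ensuremath{\mathsf{RKAT}}}
\newcommand\Cl{\mathsf{C}}
\newcommand\Prog{\mathsf{P}}
\newcommand\Test{\mathsf{B}}
\newcommand\RexPB{\mathsf{RExp}_{\Prog,\Test}}
\newcommand\imp{\rightarrow}
\newcommand\rel[1]{2^{#1\times #1}}
\newcommand\dia[1]{\langle #1\rangle}

\title{Eliminating $r=0$ in Kleene Algebra by a Single Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hardin proved that a hypothesis $r=0$ can be removed from a universal Horn
formula of Kleene algebra with tests without disturbing the other hypotheses,
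whether validity is taken over all algebras, the $*$-continuous ones, or the
relational ones. His proof of the relational case is separate from the other
two and depends on the completeness of an infinitary proof system. We prove
all three cases from the definitions with one construction, in which programs
act by multiplication on an interval of the algebra. The relational case comes
from the fact that an interval in a powerset is again a powerset.
\end{abstract}

\section{Introduction}

Kleene algebra with tests (\KAT) is a calculus for the control structure of
programs \cite{Koz97}. What the individual instructions do has to be supplied
through hypotheses. If $p$ is ``x := x+1'', $q$ is ``y := y+1'', and $b$ is
the test ``x $>$ 0'', for instance, we may want to assume both $pq=qp$ (``the
order is irrelevant'') and $bp\overline{b}=0$ (``$p$ preserves $b$''). Every
partial correctness assertion has the second shape, $r=0$. Such hypotheses can
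be \emph{eliminated}, by a theorem of Cohen \cite{Coh94}, Kozen and Smith
\cite{KS96}, and Kozen \cite{Koz00}. Here $u$ is the star of the sum of the
atomic programs, and $\KAT^*$ and \RKAT\ are the classes of $*$-continuous and
of relational algebras.

\begin{thm}\label{thm:cohen}
Over each of \KAT, $\KAT^*$, and \RKAT, the formula $r=0\imp s=t$ is valid
exactly when the equation $s+uru=t+uru$ is valid.
\end{thm}

Hardin \cite{Har05} showed that this remains true when an arbitrary finite set
$E$ of further hypotheses is present on both sides. This is
Theorem~\ref{thm:main} below. The three classes have different Horn theories,
so there are three assertions to prove. For \KAT\ and $\KAT^*$, Hardin uses a
quotient algebra in which $uru$ becomes $0$. He notes that it is unclear
whether this quotient has a relational representation, and treats \RKAT\ by
another route. Tests are translated away, the conclusion is split into
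inequalities with a word on the left, and these are analyzed in a proof system
of well-founded trees of automata, whose soundness and completeness are
imported from \cite{Har05proof}.

Later work gives other approaches to parts of the theorem. Cohen
\cite{Coh14} recovers the result for derivability in Kleene algebra by
induction on derivations, starting from the fact that $x\mapsto x+uru$
preserves the axioms. Pous, Rot, and Wagemaker \cite[Lemma~3.19]{PRW24} remove
$r=0$ alongside other hypotheses in the closed-language semantics, which
describes $*$-continuous validity by a theorem of \cite{DKPP19}. Neither
argument addresses relational validity. For relations, Nakamura \cite{Nak23}
eliminates $r=0$ with the full relation, which is not a \KAT\ term, in place
of $u$. His paper \cite{Nak25} collects further eliminations for relational
models, and makes use of submodels and of intervals between
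states.\footnote{We have consulted only the opening part of \cite{Nak25}, and
claim no priority for a semantic proof of the relational case taken alone.}

We give one short proof of the whole theorem. Each $x\le u$ acts on the
interval $[uru,u]$ by
\[
m\longmapsto xm+uru ,
\]
and these maps form an algebra in which $E$ and $r=0$ both hold. If we start
with all the relations on a set, the interval is a powerset and the maps
preserve unions, so they are themselves relations. No proof system, automaton,
language model, or translation of tests is needed, and no earlier theorem is
assumed, not even Theorem~\ref{thm:cohen}.

The ingredients are old. Our algebra is isomorphic to Hardin's quotient, and
the checks of the induction axioms and of $*$-continuity are his in substance.
Letting an algebra act on itself is Cayley's idea. It was used to represent
languages as relations in \cite{Pra80,KS96}, and Kozen \cite{Koz00} applied it
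to the guarded strings outside $uru$ to settle the relational case with $E$
empty. Our contribution is to carry it out inside an arbitrary model of $E$,
where it serves for all three classes. As a by-product,
Corollary~\ref{cor:quotient} supplies the relational representation that
Hardin left undecided.

\section{Preliminaries}

The definitions agree with those of \cite{Har05}.

\subsection{Kleene Algebra}

\begin{defi}
A \emph{Kleene algebra} is a semiring $(K,+,\cdot,0,1)$ with $x+x=x$, ordered
by $x\le y\Leftrightarrow x+y=y$, together with an operation $^*$ such that
$1+xx^*\le x^*$, $1+x^*x\le x^*$, and the two \emph{induction axioms} hold:
\begin{equation}\label{eq:ind}
p+qx\le x\ \imp\ q^*p\le x,
\qquad\qquad
p+xq\le x\ \imp\ pq^*\le x .
\end{equation}
It is \emph{$*$-continuous} if $xq^*y=\sup_{k\ge0}xq^ky$ for all $x,q,y\in K$.
\end{defi}

The binary relations on a set $X$ form a Kleene algebra $\rel{X}$. Its
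operations are union, composition (written from left to right), and reflexive
transitive closure, and its constants are $\varnothing$ and the identity
relation $\iota_X$.

It is standard to view a relation $R$ as an operator on subsets $A\subseteq X$
\cite{JT51}:
\[
\dia{R}(A)=\{\alpha\mid(\alpha,\beta)\in R\text{ for some }\beta\in A\}.
\]
The values of $\dia{R}$ on singletons determine $R$, and directly from the
definition,
\begin{equation}\label{eq:dia}
\begin{aligned}
\dia{\varnothing}(A)&=\varnothing, &\qquad
\dia{R\cup S}(A)&=\dia{R}(A)\cup\dia{S}(A),\\
\dia{\iota_X}(A)&=A, &
\dia{RS}(A)&=\dia{R}(\dia{S}(A)).
\end{aligned}
\end{equation}

\subsection{Kleene Algebra with Tests}

\begin{defi}
A \emph{Kleene algebra with tests} is a Kleene algebra with a distinguished
subset of \emph{tests}, which form a Boolean algebra under $+,\cdot,0,1$ and a
complementation $b\mapsto\overline{b}$. The tests of $\rel{X}$ are the subsets
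of $\iota_X$, with $\overline{b}=\iota_X\setminus b$. Subalgebras of $\rel{X}$
are called \emph{relational}, with \emph{base} $X$. We write \KAT, $\KAT^*$,
and \RKAT\ for the classes of all, of $*$-continuous, and of relational Kleene
algebras with tests.
\end{defi}

Apart from \eqref{eq:ind}, all the axioms of \KAT\ are equations.

\subsection{Universal Horn Formulas}

Fix finite sets $\Prog$ of atomic programs and $\Test$ of atomic tests, and
let $\RexPB$ be the set of terms over them, with complementation confined to
Boolean terms. An \emph{interpretation} in $K\in\KAT$ is a map
$I:\RexPB\to K$ that sends atomic tests to tests and respects the operations.

\begin{defi}
A \emph{universal Horn formula} has the form $E\imp s=t$, where $E$ is a
finite set of equations between terms. For a class $\Cl$ of algebras,
$\Cl\models E\imp s=t$ means that $I(s)=I(t)$ whenever $I$ is an
interpretation in a member of $\Cl$ that satisfies the equations in $E$.
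\end{defi}

\section{Main Results}

\subsection{Eliminating \texorpdfstring{$r=0$}{r=0}}

\begin{defi}
With $\Prog=\{p_1,\dots,p_n\}$, the term $u=(p_1+\dots+p_n)^*$ is called the
\emph{universal regular expression}.
\end{defi}

\begin{thm}[Hardin \cite{Har05}]\label{thm:main}
Let $\Cl$ be any one of \KAT, $\KAT^*$, and \RKAT. For every finite set $E$ of
equations and all $r,s,t\in\RexPB$,
\[
\Cl\models E\wedge r=0\imp s=t
\quad\iff\quad
\Cl\models E\imp s+uru=t+uru .
\]
\end{thm}

We first describe the construction, and then check in two lemmas that it stays
within each class. Given an interpretation $I$ in some $K\in\KAT$, put
\[
\top=I(u),\qquad z=I(uru),\qquad D=\{x\in K\mid x\le\top\}.
\]
With $y=I(p_1+\dots+p_n)$ we have $1+y\top\le\top$. Hence $1\le\top$,
$y\le\top$, and, by \eqref{eq:ind}, $\top\top=y^*\top\le\top$. For $x\in D$ it
follows that $1+x\top\le\top$, so $x^*\le\top$. Thus $D$ is a subalgebra of
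$K$ containing every test and every $I(p_i)$, and therefore every value of
$I$. Since $z=\top I(r)\top$,
\begin{equation}\label{eq:absorb}
I(r)\le z,\qquad\text{and}\qquad xz\le z,\quad zx\le z\quad\text{for all }x\in D .
\end{equation}

Let $M=\{m\in K\mid z\le m\le\top\}$. For $x\in D$ define
\[
h_x:M\to M,\qquad h_x(m)=xm+z ,
\]
and let $L=\{h_x\mid x\in D\}$. We add maps pointwise and multiply them by
composition. Then $h_0$ is constantly $z$, $h_1$ is the identity,
$h_x+h_y=h_{x+y}$, and $h_xh_y=h_{xy}$, the last because
$x(ym+z)+z=xym+z$. So $L$ is an idempotent semiring, being the image of $D$
under the semiring homomorphism $h:x\mapsto h_x$. Its order is given by
\begin{equation}\label{eq:key}
h_x\le h_y\iff x\le y+z .
\end{equation}
For $\Rightarrow$, evaluate at $1+z$, where $h_x$ takes the value $x+z$. For
$\Leftarrow$, use $xm\le ym+zm\le ym+z$.

\begin{lem}\label{lem:kat}
Take as the tests of $L$ the maps $h_b$ with $b$ a test of $K$, and set
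$(h_x)^*=h_{x^*}$ and $\overline{h_b}=h_{\overline{b}}$. These operations are
well defined, $L\in\KAT$, and $h:D\to L$ is a homomorphism. If $K$ is
$*$-continuous, so is $L$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, \eqref{eq:absorb}, and the first induction axiom in $K$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
h_p+h_qh_x\le h_x
&\ \Longrightarrow\ p+q(x+z)\le x+z\\
&\ \Longrightarrow\ q^*p\le x+z
\ \Longrightarrow\ h_{q^*}h_p\le h_x .
\end{aligned}
\end{equation}
The second axiom gives the same implications with all products reversed.

If $h_x=h_y$, then $h_1+h_xh_{y^*}=h_{1+yy^*}\le h_{y^*}$, so
$h_{x^*}\le h_{y^*}$ by \eqref{eq:transfer}. If $h_b=h_c$ for tests $b,c$, then
$h_{\overline{b}}=h_{\overline{b}}(h_c+h_{\overline{c}})
=h_{\overline{b}}(h_b+h_{\overline{c}})
=h_{\overline{b}\,\overline{c}}\le h_{\overline{c}}$.
By symmetry, both operations are well defined. Now $h$ preserves every
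operation and is onto, for tests as well, so $L$ inherits the equational axioms
from $D$. Its induction axioms are \eqref{eq:transfer} and its reversal.

If $K$ is $*$-continuous, then for all $x,q,y,v\in D$,
\[
\forall k\ \ h_{xq^ky}\le h_v
\iff \forall k\ \ xq^ky\le v+z
\iff xq^*y\le v+z
\iff h_{xq^*y}\le h_v ,
\]
which says that $h_x(h_q)^*h_y=\sup_k h_x(h_q)^kh_y$ in $L$.
\end{proof}

\begin{lem}\label{lem:rel}
If $K=\rel{X}$, then $L$ is isomorphic to a relational algebra with base
$W=\top\setminus z$.
\end{lem}

\begin{proof}
Here $M$ consists of all sets between $z$ and $\top$, so $m\mapsto m\setminus z$
identifies it with $2^W$. As $xz\subseteq z$, the map $h_x$ becomes
$A\mapsto(xA)\cap W$. This is the operator $\dia{R_x}$ of the relation
\[
R_x=\bigl\{\bigl((\alpha,\gamma),(\beta,\gamma)\bigr)\in W\times W
\ \big|\ (\alpha,\beta)\in x\bigr\}.
\]
A relation is determined by its operator, so by \eqref{eq:dia} the map
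$h_x\mapsto R_x$ is a semiring embedding of $L$ in $\rel{W}$. The formula for
$R_x$ commutes with arbitrary unions, whence
$R_{x^*}=\bigcup_kR_{x^k}=(R_x)^*$. For a test $b$, the same formula gives
$R_b\subseteq\iota_W$ and $R_{\overline{b}}=\iota_W\setminus R_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $\Leftarrow$ holds because $r=0$ forces $uru=0$.

For $\Rightarrow$, let $I$ be an interpretation in $K\in\Cl$ that satisfies
$E$. If $\Cl=\RKAT$, enlarge $K$ to the full algebra $\rel{X}$ on its base,
which changes the value of no term. By Lemmas~\ref{lem:kat}
and~\ref{lem:rel}, $L$ belongs to $\Cl$ up to isomorphism.\footnote{As in
\cite{Har05}, one-element algebras and empty bases are not excluded. Nothing
depends on this: they arise here only if $z=\top$, and then
$I(s)+z=\top=I(t)+z$ anyway.} The interpretation $h\circ I$ satisfies $E$
because $I$ does, and it satisfies $r=0$ by \eqref{eq:key} because $I(r)\le z$.
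Hence $h_{I(s)}=h_{I(t)}$. Evaluating at $1+z$ gives $I(s)+z=I(t)+z$, that is,
$I(s+uru)=I(t+uru)$.
\end{proof}

\subsection{Quotients and Finite Models}

The algebra that Hardin uses for \KAT\ and $\KAT^*$ is the image of $D$ under
$x\mapsto x+z$, with the induced operations. In other words, it is the quotient
of $D$ that identifies $x$ and $y$ when $x+z=y+z$.

\begin{cor}\label{cor:quotient}
If $K$ is relational, this quotient is isomorphic to a relational algebra.
\end{cor}

\begin{proof}
Carry out the construction in $\rel{X}\supseteq K$, and restrict the
homomorphism $x\mapsto R_x$ to the elements of $K$ below $\top$. By
\eqref{eq:key}, $R_x=R_y$ exactly when $x+z=y+z$.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main} also holds when $\Cl$ is the class of finite Kleene
algebras with tests, or the class of relational algebras with finite base. For
all five classes, $E$ may be infinite.
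\end{cor}

\begin{proof}
If $K$ is finite then so is $L$, and if $X$ is finite then so is
$W\subseteq X\times X$. The size of $E$ was never used.
\end{proof}

\section{Conclusion and Further Questions}

All three cases of Hardin's theorem follow from the action of programs on the
interval $[uru,u]$. The hypotheses in $E$ survive because the action is a
homomorphism. The induction axioms and $*$-continuity survive by
\eqref{eq:key}, and relational representability survives because the interval
is a powerset.

That interval is the set of fixed points of the closure operator
$m\mapsto m+z$ on $D$. Which other hypotheses correspond to a closure operator
that is compatible with multiplication and whose fixed points, in the
relational case, form a powerset lattice? Can such operators be expressed by
terms, so as to give further eliminations that work for all three classes at
once?

\end{document}
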